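\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Uniqueness and non-uniqueness for a Keller-Segel-fluid model]{Uniqueness and non-uniqueness for Keller-Segel-Stokes systems of porous medium type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Keller-Segel-Stokes system with diffusion $\Delta\eta^{1+\alpha}$ and chemotactic flux $\chi(c)\eta^q\nabla c$. If $0<\alpha\le2$, we prove that bounded weak solutions are unique for every $q\ge1$ and for general sensitivities and consumption rates. The bound $\alpha\le2$ is optimal: whenever $q>1$ and $\alpha>4q-2$, we construct two H\"older continuous weak solutions with the same compactly supported initial data.
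\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following version, with degenerate diffusion, of the model of Tuval et al.\ \cite{Tuval} for bacteria that swim in a fluid and consume oxygen:
\begin{equation}\label{KS}
\begin{aligned}
\partial_t\eta+v\cdot\nabla\eta-\Delta\eta^{1+\alpha}+\nabla\cdot(\chi(c)\eta^q\nabla c)&=0 &&\text{in }\R^3_T,\\
\partial_tc+v\cdot\nabla c-\Delta c+\kappa(c)\eta&=0 &&\text{in }\R^3_T,\\
\partial_tv-\Delta v+\nabla p+\eta\nabla\phi=0,\qquad \nabla\cdot v&=0 &&\text{in }\R^3_T,\\
(\eta,c,v)|_{t=0}&=(\eta_0,c_0,v_0) &&\text{in }\R^3.
\end{aligned}
\end{equation}
Here $\alpha>0$, $q\ge1$, $T<\infty$ and $\R^3_T=(0,T)\times\R^3$. The unknowns are the density of cells $\eta$, the concentration of oxygen $c$, and the velocity $v$ and pressure $p$ of the fluid. We write $m=1+\alpha$ and assume
\begin{equation}\label{data}
\begin{gathered}
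\chi\in W^{2,\infty}_{\rm loc}(\R),\qquad \kappa\in W^{1,\infty}_{\rm loc}(\R),\qquad \nabla\phi\in W^{1,\infty}(\R^3),\\
0\le\eta_0\in L^\infty,\qquad (1+|x|)\eta_0\in L^1,\qquad c_0,v_0\in H^1\cap W^{1,6},\qquad \nabla\cdot v_0=0.
\end{gathered}
\end{equation}
By a \emph{bounded weak solution} we mean a distributional solution of \eqref{KS} with
\[
0\le\eta\in L^\infty_T(L^1\cap L^\infty),\quad \nabla\eta^m\in L^2(\R^3_T),\quad c\in L^\infty(\R^3_T),\quad c,v\in L^\infty_TL^2\cap L^2_TH^1 .
\]

H\"older continuous weak solutions were constructed by Chung, Hwang, Kang and Kim \cite{CHKK} under conditions on $(\alpha,q,\chi,\kappa)$. Bae, Kang and Kim \cite{BKK} proved that they are unique when $q=1$, $\chi=1$, $\kappa(c)=c$ and $\alpha>\frac18$. They left open the case of general $\chi$ and $\kappa$ and, in particular, the case $q>1$. Our first result is the following.

\begin{theorem}\label{thm:unique}
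Assume \eqref{data} and one of the following conditions:
\begin{enumerate}
\item[(i)] $0<\alpha\le2$ and $q\ge1$;
\item[(ii)] $\alpha>0$, and either $q=1$ or $q\ge1+\frac\alpha2$;
\item[(iii)] $\alpha>0$, $q\ge1$, $q>\frac\alpha2$ and $\nabla\phi=0$.
\end{enumerate}
Then \eqref{KS} has at most one bounded weak solution $(\eta,c,v)$.
\end{theorem}

It is natural to expect uniqueness for all $\alpha>0$ and $q\ge1$. Our second result shows that this is false, even for H\"older continuous solutions and for the coefficients $\chi$, $\kappa$ of \cite{BKK}.

\begin{theorem}\label{thm:non}
Let $q>1$ and $\alpha>4q-2$, and let $\chi=1$, $\kappa(c)=c$, $\phi=0$ and $v_0=0$. There are $T>0$, $\beta\in(0,1)$ and nonnegative compactly supported functions $\eta_0\in C^\beta(\R^3)$ and $c_0\in C^{2,1}(\R^3)$ for which \eqref{KS} has two bounded weak solutions that differ on every interval $(0,t)$. Both are H\"older continuous on $[0,T]\times\R^3$ and satisfy $\nabla^2c\in L^\infty(\R^3_T)$.
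\end{theorem}

\begin{corollary}
Consider \eqref{KS} under \eqref{data}, in the class of bounded weak solutions or in that of H\"older continuous ones. For a given $\alpha>0$, uniqueness holds for all $q\ge1$ if and only if $\alpha\le2$. For a given $q\ge1$, it holds for all $\alpha>0$ if and only if $q=1$.
\end{corollary}

\begin{remark}
We do not decide every pair $(\alpha,q)$. The range $\alpha>2$, $\frac{\alpha+2}4\le q<1+\frac\alpha2$ remains open. When $\nabla\phi=0$, only $\alpha>2$, $\frac{\alpha+2}4\le q\le\frac\alpha2$ remains.
\end{remark}

Several uniqueness results are available for related systems without fluid. H\"older continuous solutions were treated by duality by Miura and Sugiyama \cite{MS}, whose method is the basis of \cite{BKK}, and by an $L^1$ argument, with a power sensitivity, by Kim and Lee \cite{KL}. Hassan \cite{Hassan} recently allowed a logistic source and non-integrable data when $q=1$. Bounded solutions with $q=1$ were studied by Carrillo, Lisini and Mainini \cite{CLM}. For volume-filling models, Lauren\c cot and Wrzosek \cite{LW} and Shibata and Yokota \cite{SY} use the $H^{-1}$ norm under a structural condition, which for \eqref{KS} amounts to $q\ge1+\frac\alpha2$; see also the weak-strong uniqueness theorem in \cite{GJZ}. Case (ii) of Theorem \ref{thm:unique} combines this known method with the argument of Yudovich \cite{Yud}. The main new case is $1<q<1+\frac\alpha2$. A non-uniqueness mechanism of a different kind, based on spectral instability, was found for the Keller-Segel system in \cite{LP}.

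We now outline the proofs. For $1<q<1+\frac\alpha2$ we compare two solutions in $L^1$. The usual $L^1$ stability estimate with respect to the drift requires bounded variation \cite{KR}, which we do not have. We therefore discard the densities below a level $h$, at a cost of $h^{1/4}$. Above this level $\nabla\eta$ and $\nabla\eta^q$ satisfy scale invariant local estimates. These allow us to close the estimate with a growth rate $C\log(1/h)$, which is enough on a short time interval.

In the counterexample, $\eta_0$ oscillates in a sequence of layers that accumulate at the plane $x_3=0$. The oscillations are in the directions $x_1$ and $x_2$ alternately. They survive as long as $\nabla c$ is parallel to the stripes, and a very weak transverse drift destroys them through shock formation. Since $q>1$, a striped layer carries a larger mean flux than a homogeneous one. We arrange that this excess flux produces a transverse drift in the next coarser layer. Thus a layer survives exactly when the next finer one does not. As there is no finest layer, either the even or the odd layers may survive. An alternation between even and odd scales also underlies the construction of Coiculescu and Palasek \cite{CP} for the Navier-Stokes equations.

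Section 2 collects notation and basic estimates. Theorem \ref{thm:unique} is proved in Section 3, and Theorem \ref{thm:non} in Section 4.

\section{Preliminaries}

\subsection{Notations}
\noindent\textbullet\ \ The letter $C$ stands for constants that may change from line to line. We write $L^r_TL^s=L^r(0,T;L^s(\R^3))$, $\|\cdot\|_s=\|\cdot\|_{L^s(\R^3)}$ and $s'=s/(s-1)$.

\noindent\textbullet\ \ We set $d(t,x)=\sqrt t+|x|$ and $Q_r(\tau,y)=\bigl((\tau,\tau+r^2)\times B_r(y)\bigr)\cap\R^3_T$. The $j$-th coordinate vector is $e_j$.

\noindent\textbullet\ \ We denote the Leray projection by $\mathbb P$, and put $\cH f(t)=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau$.

\subsection{Parabolic equations}
We use the following classical facts. The kernel of $e^{t\Delta}\mathbb P$ is bounded by $Cd^{-3}$, and that of $\nabla^j\cH$ by $Cd^{-3-j}e^{-|x|^2/(8t)}$. The Calder\'on-Zygmund inequality and Marcinkiewicz interpolation give
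\begin{equation}\label{CZ}
\|\nabla^2\cH f\|_{L^s(\R^3_T)}\le C\max(s,s')\|f\|_{L^s(\R^3_T)},\qquad 1<s<\infty .
\end{equation}
Together with the kernel bound, this yields, for $j\le2$, $0<t\le R^2$ and $D,D'\subset\R^3$,
\begin{equation}\label{CZloc}
\|\nabla^j\cH(f\one_{D'})\|_{L^s((0,t)\times D)}\le C\max(s,s')R^{2-j}e^{-\operatorname{dist}(D,D')/R}\|f\|_{L^s((0,t)\times D')}.
\end{equation}

For a bounded weak solution, let $X(c)=\int_0^c\chi$ and
\[
b=\nabla X(c)=\chi(c)\nabla c,\qquad G=-v\cdot b-\chi'(c)|\nabla c|^2-\chi(c)\kappa(c)\eta .
\]

\begin{lemma}\label{lem:reg}
We have $X(c)=e^{t\Delta}X(c_0)+\cH G$ and $G\in L^\infty_T(L^2\cap L^3)$. Moreover,
\begin{gather}
\|v(t)\|_\infty+\|\nabla c(t)\|_{L^2\cap L^6}\le C,\qquad \|\nabla v(t)\|_\infty+\|\nabla c(t)\|_\infty\le Ct^{-1/4},\label{reg1}\\
\|\nabla b\|_{L^{5/4}_TL^s}\le Cs\qquad(2\le s<\infty),\label{reg2}\\
\int_{Q_r}\bigl(r^{-1}|b|+|\dv b|\bigr)\le Cr^3\qquad(0<r\le2),\label{reg3}\\
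\int\eta(t)=\int\eta_0,\qquad \int|x|\eta(t)\le C.\label{reg4}
\end{gather}
\end{lemma}

\begin{proof}
The bounds for $v$ follow from Duhamel's formula, since $\eta\nabla\phi\in L^\infty_T(L^2\cap L^6)$. Then $\partial_tc-\Delta c\in L^2(\R^3_T)$, so $c\in L^\infty_TH^1\cap L^2_TH^2$. Duhamel's formula now bounds $\nabla c$ successively in $L^4$, $L^6$ and $L^\infty$, which gives \eqref{reg1}. The claims about $X(c)$ and $G$ follow from the chain rule and \eqref{reg1}. Also, uniformly in $2\le s\le\infty$,
\[
\|G(t)\|_s\le Ct^{-1/2},\qquad \|\nabla^2e^{t\Delta}X(c_0)\|_s\le Ct^{-3/4}.
\]
Let $G_\tau=G\one_{\{\tau/2<t<\tau\}}$. By \eqref{CZ} and H\"older's inequality, the norm of $\nabla^2\cH G_\tau$ in $L^{5/4}(0,2\tau;L^s)$ is at most $Cs\tau^{3/10}$. For $t>2\tau$ we have $\|\nabla^2\cH G_\tau(t)\|_s\le C\tau^{1/2}/t$, which contributes $C\tau^{3/10}$. Summing over $\tau=2^{-j}T$ gives \eqref{reg2}. Estimate \eqref{reg3} follows from the pointwise bounds above and from $\Delta\cH G\in L^{5/2}(\R^3_T)$. For \eqref{reg4}, test the equation of $\eta$ with truncations of $1$ and $(1+|x|^2)^{1/2}$.
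\end{proof}

Since $\eta^m\in L^2_TH^1$ and $\partial_t\eta\in L^2_TH^{-1}$, the chain rule for degenerate parabolic equations (\cite[Lemma 1.5]{AL}, \cite[Lemma 4]{Car}) applies. It shows that $\eta\in C([0,T];L^1)$ and that we may multiply the equation by $S'(\eta)$, whenever $S$ is convex, $S(0)=0$, and $S'(s)$ is a Lipschitz function of $s^m$. The result is
\begin{equation}\label{renorm}
\partial_tS(\eta)+\dv\bigl(S(\eta)v+P_S(\eta)b\bigr)-\Delta\Phi_S(\eta)=-R_S(\eta)\dv b-\nabla S'(\eta)\cdot\nabla\eta^m,
\end{equation}
where $P_S$, $\Phi_S$ and $R_S$ vanish at $0$, and
\[
P_S'(s)=qs^{q-1}S'(s),\qquad \Phi_S'(s)=ms^\alpha S'(s),\qquad R_S'(s)=s^qS''(s).
\]

\section{Proof of Theorem \ref{thm:unique}}

Let $(\eta_j,c_j,v_j)$, $j=1,2$, be two solutions with the same data, and define $b_j$ and $G_j$ as in Section 2. In this section $\eta,c,v,b,G$ denote the differences $\eta_1-\eta_2$, $c_1-c_2$, and so on. Let $t_0$ be the largest time such that the solutions agree on $[0,t_0]$. We assume $t_0<T$ and show that they agree beyond $t_0$.

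\subsection{The cases $q=1$ and $q\ge1+\frac\alpha2$}
Let $\psi=(1-\Delta)^{-1}\eta$, so that $\|\nabla\psi\|_\infty\le C$. Put
\[
\mathcal E=\|\psi\|_{H^1}^2+\|c\|_2^2+\|v\|_2^2,\qquad \mathcal D=\int(\eta_1^m-\eta_2^m)\eta .
\]
Testing the equation of $\eta$ with $\psi$, we find
\[
\frac12\frac d{dt}\|\psi\|_{H^1}^2+\mathcal D=\int(\eta_1^m-\eta_2^m)\psi+\int\bigl(\eta v_1+(\eta_1^q-\eta_2^q)b_1+\eta_2v+\eta_2^qb\bigr)\cdot\nabla\psi .
\]
We have $\|\eta_1^m-\eta_2^m\|_2^2\le C\mathcal D$ and $\|b\|_2\le C(\|\nabla c\|_2+t^{-1/4}\|c\|_2)$. Since $\eta=\psi-\Delta\psi$, integration by parts gives, for a vector field $B$,
\[
\Bigl|\int\eta B\cdot\nabla\psi\Bigr|\le \|B\|_\infty\|\psi\|_{H^1}^2+C\int|\nabla B||\nabla\psi|^2 .
\]
We use this with $B=v_1$ and, if $q=1$, with $B=b_1$. In the latter case the last integral is at most $C\|\nabla b_1\|_s\mathcal E^{1-1/s}$. If $q\ge1+\frac\alpha2$, we use instead $\|\eta_1^q-\eta_2^q\|_2^2\le C\mathcal D$, which follows from the Cauchy-Schwarz inequality in $\int_{\eta_2}^{\eta_1}\xi^{q-1}d\xi$.

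Next we test the equations of $c$ and $v$ with $c$ and $v$. The terms containing $\eta$ satisfy
\[
\Bigl|\int\eta\kappa(c_1)c\Bigr|+\Bigl|\int\eta\nabla\phi\cdot v\Bigr|\le C\|\psi\|_{H^1}\bigl(\|\nabla c\|_2+t^{-1/4}\|c\|_2+\|v\|_{H^1}\bigr),
\]
and the other terms are bounded by $Ct^{-1/4}\mathcal E$. Absorbing $\mathcal D$, $\|\nabla c\|_2^2$ and $\|\nabla v\|_2^2$, we obtain
\[
\mathcal E'\le Ct^{-1/2}\mathcal E+C\|\nabla b_1\|_s\mathcal E^{1-1/s},\qquad 2\le s<\infty .
\]
By \eqref{reg2}, $\mathcal E(t)^{1/s}\le C(t-t_0)^{1/5}$ with $C$ independent of $s$. Letting $s\to\infty$ gives $\mathcal E(t)=0$ for small $t-t_0$. This proves case (ii).

\subsection{The remaining cases}
We may now assume that $q>\frac\alpha2$, and that either $\alpha\le2$ or $\nabla\phi=0$. For small $h>0$ let
\[
\Lambda=\log(1/h),\qquad g_\sigma=|\nabla\eta_2^\sigma|\one_{\{\eta_2>h\}}\quad(\sigma=1,q).
\]
Constants below do not depend on $h$. Note that $\|g_\sigma\|_{L^2(\R^3_T)}\le Ch^{-\alpha}$, because $\nabla\eta_2^m\in L^2$.

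\begin{lemma}\label{lem:carl}
For $0<r\le2$ we have $\int_{Q_r}g_q^2\le Cr^3$. If $\alpha\le2$, then also $\int_{Q_r}g_1^2\le C\Lambda r^3$.
\end{lemma}

\begin{proof}
Fix $L>1+\|\eta_2\|_{L^\infty}$, and let
\[
S(s)=-\int_h^L\min(s,\xi)\,\xi^{2\sigma-\alpha-2}\,d\xi,\qquad I=\int_h^L\xi^{2\sigma-\alpha-1}\,d\xi .
\]
Then $S'\le0$ and $S''(s)=s^{2\sigma-\alpha-2}\one_{(h,L)}(s)$. Hence $\nabla S'(\eta_2)\cdot\nabla\eta_2^m=m\sigma^{-2}g_\sigma^2$, and $|S|+|P_S|+|\Phi_S|+|R_S|\le CI$ on $[0,L]$. We integrate \eqref{renorm} over the time interval of $Q_r$ against a spatial cutoff at scale $r$. By \eqref{reg1} and \eqref{reg3}, $\int_{Q_r}g_\sigma^2\le CIr^3$. Finally, $I\le C$ if $\sigma>\frac\alpha2$, and $I\le C\Lambda$ if $\sigma=\frac\alpha2$.
\end{proof}

\begin{lemma}\label{lem:L1}
For $t_0\le t\le T$,
\[
\|\eta(t)\|_1\le Ch^{1/4}+C\int_{t_0}^t\!\int\bigl(g_1|v|+g_q|b|+\eta_2^q|\dv b|\bigr).
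\]
\end{lemma}

\begin{proof}
Take $S$ with $S(0)=S'(0)=0$ and $S''=h^{-1}\one_{(h,2h)}$, and put $u_j=S(\eta_j)\in L^2_TH^1$. Splitting at $|x|=h^{-1/4}$ and using \eqref{reg4}, we get
\begin{equation}\label{trunc}
\|\eta_j(t)-u_j(t)\|_1\le\int\min(\eta_j(t),2h)\le Ch^{1/4}.
\end{equation}
Since $R_S(\eta_j)\le Ch\one_{\{\eta_j>h\}}$ and $|\{\eta_j(t)>h\}|\le C/h$, estimate \eqref{reg2} gives $\|R_S(\eta_j)\dv b_j\|_{L^1(\R^3_T)}\le Ch^{1/2}$. We integrate \eqref{renorm} over $\R^3_T$ and use \eqref{trunc} and the conservation of mass. This shows that the last term of \eqref{renorm}, which has a sign, has $L^1$ norm at most $Ch^{1/4}$.

The inverse of $S:[h,\infty)\to[0,\infty)$ is locally $C^{1/2}$. Thus $\nabla\Phi_S(\eta_j)=a(u_j)\nabla u_j$ and $P_S(\eta_j)=f(u_j)$, where $a\ge mh^\alpha$ is locally $C^{1/2}$ and $f$ is locally Lipschitz. The difference $u=u_1-u_2$ solves
\begin{multline*}
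\partial_tu+\dv\bigl(uv_1+(f(u_1)-f(u_2))b_1-a(u_1)\nabla u_1+a(u_2)\nabla u_2\bigr)\\
=-v\cdot\nabla u_2-\dv(f(u_2)b)+\mu,
\end{multline*}
with $\|\mu\|_{L^1(\R^3_T)}\le Ch^{1/4}$. The right-hand side is integrable. We test with the function $\max(-1,\min(1,u/\epsilon))$. The term with $v_1$ vanishes. By Young's inequality, the other flux terms contribute at most
\[
C(h)\int_{\{0<|u|<\epsilon\}}\bigl(|\nabla u_2|^2+|b_1||\nabla u|\bigr),
\]
which tends to $0$ as $\epsilon\to0$. So $\|u(t)\|_1$ is at most the $L^1$ norm of the right-hand side over $(0,t)\times\R^3$. It remains to use $|\nabla u_2|\le g_1$, $|\nabla f(u_2)|\le g_q$, $0\le f(u_2)\le\eta_2^q$ and \eqref{trunc}.
\end{proof}

For $K\ge\Lambda$ define
\[
\|f\|_{(K)}=\int_{t_0}^Te^{-K(t-t_0)}\|f(t)\|_1\,dt,\qquad Y=\|\eta\|_{(K)} .
\]
Lemma \ref{lem:L1} implies
\begin{equation}\label{KY}
KY\le Ch^{1/4}+C\bigl(\|g_1v\|_{(K)}+\|g_qb\|_{(K)}+\|\eta_2^q\dv b\|_{(K)}\bigr).
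\end{equation}
We estimate the right-hand side using $v=-\cH\mathbb P(\eta\nabla\phi)$ and $b=\nabla\cH G$.

\medskip\noindent\textbullet\ \ We first show that $\|G\|_{(K)}\le CY$. Since $\|v(t)\|_2\le C\int_{t_0}^t(t-\tau)^{-3/4}\|\eta(\tau)\|_1\,d\tau$, we have $\bigl\||v||\nabla c_2|\bigr\|_{(K)}\le CY$. Next, $c=\cH H$ with
\[
H=-v_1\cdot\nabla c-v\cdot\nabla c_2-\kappa(c_1)\eta-(\kappa(c_1)-\kappa(c_2))\eta_2\in L^\infty_TL^1 .
\]
Therefore $\|H\|_{(K)}\le CY+CK^{-1/2}\|H\|_{(K)}$, and so $\|H\|_{(K)}\le CY$ for small $h$. By \eqref{reg1},
\[
|G|\le C\bigl(|v||\nabla c_2|+|\eta|+t^{-1/4}|\nabla\cH H|+t^{-1/2}|\cH H|\bigr).
\]
The claim follows, because $\int_\tau^T\bigl(t^{-1/4}(t-\tau)^{-1/2}+t^{-1/2}\bigr)dt$ is bounded uniformly in $\tau$.

\medskip\noindent\textbullet\ \ For $g_qb$, we split the kernel of $\nabla\cH$ at $d=h^{\alpha+1}$. The inner part has $L^1$ norm at most $Ch^{\alpha+1}$, so it contributes at most $Ch^{\alpha+1}\|g_q\|_{L^2}\|G\|_{L^2}\le Ch$. By Fubini's theorem, the outer part contributes at most
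\[
C\|G\|_{(K)}\sup_{\tau,y}\int_{\{t>\tau,\ d>h^{\alpha+1}\}}\frac{g_q(t,x)}{d^4}\,dx\,dt,\qquad d=d(t-\tau,x-y).
\]
Lemma \ref{lem:carl} gives $\int_{Q_r}g_q\le Cr^4$. Hence each of the $O(\Lambda)$ dyadic shells with $d\le1$ contributes $O(1)$ to the integral. So does the region $d>1$, as we see by covering it with unit cylinders. Thus $\|g_qb\|_{(K)}\le C\Lambda Y+Ch$.

\medskip\noindent\textbullet\ \ Inequality \eqref{CZ} persists, uniformly in $K$, with the weight $e^{-K(t-t_0)}$ on both sides. Indeed, $z=e^{-K(t-t_0)}\cH G$ solves $\partial_tz-\Delta z=e^{-K(t-t_0)}G-Kz$, and $\|Kz\|_{L^s}\le\|e^{-K(t-t_0)}G\|_{L^s}$. We choose $s'=\Lambda$ and interpolate $L^s$ between $L^1$ and $L^2$. Since $h^{-2/\Lambda}=e^2$, we obtain
\[
\|\eta_2^q\dv b\|_{(K)}\le C\Lambda\|e^{-K(t-t_0)}G\|_{L^s}\le C\Lambda\|G\|_{(K)}^{1-2/\Lambda}\le C\Lambda(Y+h).
\]

\medskip\noindent\textbullet\ \ If $\nabla\phi=0$, then $v=0$. Otherwise $\alpha\le2$, and
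\[
\|g_1v\|_{(K)}\le CY\sup_{\tau,y}\int_{\{t>\tau\}}e^{-K(t-\tau)}\frac{g_1(t,x)}{d^3}\,dx\,dt .
\]
Since $\int_{Q_r}g_1\le C\Lambda^{1/2}r^4$, the region $d\le1$ contributes at most $C\Lambda^{1/2}$. On a unit cube in space, the Cauchy-Schwarz inequality and Lemma \ref{lem:carl} give $\int e^{-K(t-\tau)}g_1\le C(\Lambda/K)^{1/2}\le C$. Summing over cubes, the region where $d>1$ and $|x-y|\le h^{-\alpha}$ contributes at most $C\Lambda$. The rest contributes at most $Ch^{3\alpha/2}\|g_1\|_{L^2}\le C$. Thus $\|g_1v\|_{(K)}\le C\Lambda Y$.

\medskip
Inserting these bounds in \eqref{KY}, we find $KY\le C_0\Lambda Y+Ch^{1/4}$, where $C_0\ge1$ does not depend on $h$ or $K$. The choice $K=2C_0\Lambda$ gives $Y\le Ch^{1/4}$, and hence
\[
\int_{t_0}^t\|\eta(\tau)\|_1\,d\tau\le Ch^{1/4-2C_0(t-t_0)} .
\]
Letting $h\to0$, we conclude that $\eta(t)=0$ for $t-t_0<1/(8C_0)$. Then $v=0$ on the same interval, and $c=0$ by Gronwall's inequality. This proves Theorem \ref{thm:unique}. \qed

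\section{Proof of Theorem \ref{thm:non}}

Here $v=0$ and $p=0$, and the system is
\begin{equation}\label{KS0}
\partial_t\eta-\Delta\eta^m+\dv(\eta^q\nabla c)=0,\qquad \partial_tc-\Delta c+c\eta=0 .
\end{equation}
Fix an even integer $M\ge20$ and an integer $n$ such that
\begin{equation}\label{Mn}
M(q-1)\ge1,\qquad M(\alpha-4q+2)>10,\qquad n\ge2Mq+70 .
\end{equation}
Let $\lambda$ be a large number, to be fixed in Proposition \ref{prop:chain}, and set
\[
\ell_k=\lambda^{-2k},\qquad \Theta=\lambda^{20},\qquad A=\Theta\lambda^{2Mq+10},\qquad r_k=A^{-1}\ell_k^{M(2q-1)+6}.
\]
Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. We write $\varrho=\sqrt t+|x_3|$ and $\Omega=\{1\le x_3\le2\}$. The slab $\ell_k\Omega$ is the \emph{$k$-th layer}. Constants $C$ are independent of $\lambda$, while constants $C_\lambda$ may depend on it. Neither depends on the indices $k$ and $N$ below.

\subsection{The initial data}
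Choose $g_0\in C_c^\infty(\R\setminus\{0\})$ with $\int z^jg_0=0$ for $0\le j\le n$ and $\int|z|g_0=-2$. This is possible because $1,z,\dots,z^n,|z|$ are linearly independent. Let $g(t,x_3)$ solve the heat equation with datum $g_0$. Then $g$ and each of its derivatives are $O(\min(\varrho,1/\varrho)^n)$, and
\[
\int_0^\infty g(t,0)\,dt=-\frac12\int|z|g_0=1 .
\]
The function
\[
\gamma(t,x_3)=\sum_{j\in\mathbb Z}\lambda^{-2}\ell_j^2\,g\Bigl(\frac t{\lambda^2\ell_j^2},\frac{x_3}{\lambda\ell_j}\Bigr)
\]
solves the heat equation and satisfies $\gamma(\ell_k^2t,\ell_kx_3)=\ell_k^2\gamma(t,x_3)$. Its $j$-th term is at most $C\lambda^{-4}\varrho^2\min(\varrho/(\lambda\ell_j),\lambda\ell_j/\varrho)^{n-2}$. Hence
\begin{equation}\label{gam1}
|\gamma|\le C\lambda^{-4}\varrho^2,\qquad |\gamma|\le C\lambda^{-n}\quad\text{on }[0,1]\times\Omega .
\end{equation}
Similarly, $|\partial_3\gamma|\le C\varrho$ and $|\partial_3^2\gamma|\le C$. On $[0,\lambda^4]\times\Omega$ the terms with $j\ne0$ add up to $O(\lambda^{2-n})$. So, uniformly for $x_3\in[1,2]$,
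\begin{equation}\label{gam2}
\int_0^{\lambda^4}|\gamma|\,dt\le C,\qquad \lim_{\lambda\to\infty}\int_0^{\lambda^3}\gamma\,dt=1,\qquad \lim_{\lambda\to\infty}\int_{\lambda^3}^{\lambda^4}|\gamma|\,dt=0 .
\end{equation}
Fix $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_3$, and define
\[
c_0(x)=\zeta(x/2)\Bigl(1+\int_0^{x_3}\gamma(0,z)\,dz\Bigr).
\]
Then $c_0\in C^{2,1}$, and $c_0\ge0$ for large $\lambda$.

Let $\omega(y)=3+\cos y+\sin2y$, and let $\psi=\psi_1^2$, where $0\le\psi_1\in C_c^\infty(1,2)$ is small and not identically zero. Since $q>1$, the map
\[
a\mapsto\operatorname{sgn}(a)\Bigl(\fint_0^{2\pi}(1+a\sin\theta)^q\,d\theta-1\Bigr)^{1/2}
\]
is a smooth diffeomorphism near $0$. Thus there is a smooth function $a(y,z)\in[0,\frac12]$, periodic in $y$ and vanishing for $z\notin(1,2)$, such that
\begin{equation}\label{amp}
\fint_0^{2\pi}\bigl(z^M(1+a(y,z)\sin\theta)\bigr)^q\,d\theta=z^{Mq}+\psi(z)\omega(y),\qquad 1\le z\le2 .
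\end{equation}
Put $\bar\eta=(\zeta x_3)^M$, $a_k(x)=a(x_{i(k-1)}/\ell_{k-1},x_3/\ell_k)$, and
\[
\eta_0^N=\bar\eta\Bigl(1+\sum_{k=1}^Na_k\sin(x_{i(k)}/r_k)\Bigr),\qquad \eta_0=\lim_{N\to\infty}\eta_0^N .
\]
On the $k$-th layer $\eta_0^N\le C\ell_k^M$, and its gradient is bounded by a fixed power of $1/\ell_k$. So the $\eta_0^N$ are bounded in $C^{\beta_0}$ for some $\beta_0>0$, and they converge uniformly.

\subsection{Solutions with finitely many striped layers}

\begin{lemma}\label{lem:exist}
There are $T,\beta>0$, independent of $N$, such that \eqref{KS0} has a bounded weak solution with data $(\eta_0^N,c_0)$ which is classical where $\bar\eta>0$ and satisfies
\begin{equation}\label{exist}
\tfrac14\bar\eta\le\eta\le4\bar\eta,\qquad \|\eta\|_{C^{\beta,\beta/2}}+\|c\|_{L^\infty_TW^{2,\infty}}+\|\nabla\eta^m\|_{L^2(\R^3_T)}\le C_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\lambda$, and $T\le1$. For $0<\epsilon<1$ let $W=\bar\eta+\epsilon$, so that $|\nabla^jW|\le CW^{1-j/M}$ for $j=1,2$. Consider the set of functions $\tilde\eta$ with $0\le\tilde\eta\le4W$ and $\|\tilde\eta\|_{C^{\beta,\beta/2}}\le C_*$, where $\beta$ and $C_*$ are chosen below. It is convex, and compact for locally uniform convergence. Given $\tilde\eta$, solve $\partial_tc-\Delta c+c\tilde\eta=0$ with datum $c_0$. Then $|c|+|\nabla c|\le C$ independently of $C_*$, and Schauder theory bounds $c$ in $C^{2+\beta,1+\beta/2}$ in terms of $C_*$.

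Next solve the first equation of \eqref{KS0} with this $c$ and the positive datum $\eta_0^N+\epsilon$ \cite[Chapter V]{LSU}. Since $M\alpha\ge2$ and $M(q-1)\ge1$,
\[
|\Delta W^m|+|\dv(W^q\nabla c)|\le C(C_*)W .
\]
Hence, for a suitable $K=K(C_*)$, the functions $\frac12e^{-Kt}W$ and $2e^{Kt}W$ are a subsolution and a supersolution as long as $e^{Kt}\le2$. We take $T$ with $e^{KT}\le2$. Then the classical solution $\eta$ exists on $[0,T]$, and $\frac14W\le\eta\le4W$.

We claim that $\eta$ has a H\"older bound independent of $C_*$, $N$ and $\epsilon$. Fix $x_0$, and let $h=W(x_0)$ and $\sigma=\sigma_0h^P$, where $P$ is large and $\sigma_0$ is small. On $B_{2\sigma}(x_0)$, $W$ is comparable to $h$. In the variables $(x-x_0)/\sigma$ and $h^\alpha t/\sigma^2$, the function $\eta/h$ solves a uniformly parabolic equation in divergence form. Its drift is bounded by $C\sigma h^{q-1-\alpha}\le C$, and its datum has $C^{\beta_0}$ norm at most $C(1+\sigma^{\beta_0}/h)\le C$. Let $D=|x-x_0|+|t-t_0|^{1/2}\le1$. If $D\le\sigma$, the De Giorgi-Nash estimate up to the initial time \cite[\S III.10]{LSU} gives
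\[
|\eta(t,x)-\eta(t_0,x_0)|\le Ch(D/\sigma)^{\beta_1}
\]
for some $\beta_1>0$. If $D\ge\sigma$, both values are at most $C(h+D)\le CD^{1/P}$. This proves the claim with $\beta=\min(\beta_1,1/P)$, and determines $C_*$.

The map $\tilde\eta\mapsto\eta$ is continuous, by compactness and uniqueness for the two scalar problems. So it has a fixed point. Identity \eqref{renorm} with $S'(s)=s^m$ bounds $\nabla\eta^m$ in $L^2_{\rm loc}$. We let $\epsilon\to0$ along a subsequence. The limit $\eta$ has compact support, and it is classical where $\bar\eta>0$ by interior regularity.
\end{proof}

From now on $(\eta,c)$ is the solution given by Lemma \ref{lem:exist}; we omit the index $N$. Define the excess flux
\[
F(t,x)=\int_0^t\gamma\,(\eta^q-\bar\eta^q)\,d\tau .
\]
The next lemma shows that $F$ determines the transverse drift to leading order. We write $f\in\mathcal X^\sigma$ if $f\in L^2(\R^3_T)$ and $\|f\|_{L^2(Q_R(0,y))}\le C_\lambda R^{\sigma+5/2}$ for all $R>0$ and all $y$ with $y_3=0$, with bounds independent of $N$. Applying \eqref{CZloc} to dyadic annuli, we see that $\nabla^j\cH$ maps $\mathcal X^\sigma$ to $\mathcal X^{\sigma+2-j}$ for $j\le2$. Integration in time maps $\mathcal X^\sigma$ to $\mathcal X^{\sigma+2}$.

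\begin{lemma}\label{lem:signal}
For $i=1,2$, we have $(\partial_ic-\partial_i\partial_3\cH F)\one_{B_{5/2}}\in\mathcal X^{Mq+5}$.
\end{lemma}

\begin{proof}
We have $\nabla c_0=\gamma(0,x_3)e_3$ on $B_6$ and $c\eta\le C|x_3|^M$. By Duhamel's formula, on $B_4$,
\begin{equation}\label{cexp}
|\nabla c-\gamma e_3|\le C_\lambda\varrho^{M+1},\qquad |c-1|\le C_\lambda\varrho .
\end{equation}
Integrating \eqref{renorm} with $S'(s)=s^m$ against a cutoff at scale $R\le1$, and using \eqref{exist}, we get
\[
\int_{Q_R(0,y)}|\nabla\eta^m|^2\le C_\lambda R^{3+M(m+1)}\qquad(y_3=0).
\]
By \eqref{Mn}, $M(m+1)/2>2Mq+5$. In particular, $\int_0^t\nabla\eta^m\in\mathcal X^{Mq+5}$.

Since $a_k$ does not depend on $x_{i(k)}$, integrating the first equation of \eqref{KS0} in time gives $\eta=\eta_*-\dv J$, where
\begin{align*}
J&=Fe_3+\int_0^t\bigl(\eta^q(\nabla c-\gamma e_3)-\nabla\eta^m\bigr)d\tau+\sum_{k=1}^Nr_k\bar\eta a_k\cos(x_{i(k)}/r_k)e_{i(k)},\\
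\eta_*&=\bar\eta-\partial_3\int_0^t\gamma\bar\eta^q\,d\tau+\sum_{k=1}^Nr_ka_k\,\partial_{i(k)}\bar\eta\,\cos(x_{i(k)}/r_k).
\end{align*}
These functions are supported in $B_4$. The sum in $J$ is $O(\varrho^{2Mq+6})$. So $F\in\mathcal X^{Mq+4}$ and $J-Fe_3\in\mathcal X^{Mq+5}$. The functions $\eta_*$ and $\partial_i\eta_*$ are bounded, and $\partial_i\eta_*=0$ on $B_3$. Let
\[
Z=\partial_i\dv\cH(cJ)-\partial_i\cH(J\cdot\nabla c).
\]
By \eqref{cexp}, $Z\in\mathcal X^{Mq+4}$ and $Z-\partial_i\partial_3\cH F\in\mathcal X^{Mq+5}$. Differentiating the equation of $c$, we find
\[
(\partial_t-\Delta+\eta_*)(\partial_ic-Z)=-\eta_*Z-c\,\partial_i\eta_* .
\]
The comparison principle yields
\[
|\partial_ic-Z|\le C_\lambda\bigl(\cH|Z|+\cH|\partial_i\eta_*|+e^{t\Delta}|\partial_ic_0|\bigr).
\]
The first term belongs to $\mathcal X^{Mq+6}$. On $B_{5/2}$ the other two are smaller than any power of $t$, because $\partial_i\eta_*$ and $\partial_ic_0$ vanish on $B_3$.
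\end{proof}

\subsection{Rescaling}
For large $k$ and $0\le t\le\lambda^7$, set
\begin{gather*}
u_k=\ell_k^{-M}\eta(\ell_k^2t,\ell_kx),\qquad V_k=\ell_k^{M(q-1)+1}(\nabla c)(\ell_k^2t,\ell_kx),\qquad F_k=\ell_k^{-Mq-4}F(\ell_k^2t,\ell_kx),\\
\nu_k=\ell_k^{M\alpha},\qquad \varepsilon_k=r_k/\ell_k,\qquad b_k=\varepsilon_k^{-1}V_k\cdot e_{i(k)}=A\ell_k^{-Mq-4}(\partial_{i(k)}c)(\ell_k^2t,\ell_kx).
\end{gather*}
Then
\begin{equation}\label{resc}
\partial_tu_k+\dv(u_k^qV_k)=\nu_k\Delta u_k^m,\qquad |V_k|+|\nabla V_k|\le C_\lambda\ell_k^2 .
\end{equation}
The stripes of $u_k(0)$ in $\Omega$ have period $2\pi\varepsilon_k$. The assumption $\alpha>4q-2$ means that diffusion is negligible at this scale:
\begin{equation}\label{mu}
\mu_k:=\nu_k/\varepsilon_k^2=A^2\ell_k^{M(\alpha-4q+2)-10}\to0\qquad\text{as }k\to\infty .
\end{equation}
We have $|F_k|\le C|x_3|^{Mq}t\varrho^2$ everywhere. Where $|\ell_kx|<3$, we also have $F_k=\int_0^t\gamma(u_k^q-|x_3|^{Mq})\,d\tau$.

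Let $\cT_k=\partial_{i(k)}\partial_3\cH$. The drift produced by the other layers is
\[
E_k=A\sum_{j\ne0}\cT_k(F_k\one_{\ell_j\Omega}).
\]
This function and its first derivatives are bounded by $C_\lambda$ for $t\le\lambda^7$ and $\frac12\le x_3\le3$. If $f$ is supported in a horizontal slab of thickness $\theta$ at distance $D$ from $x$, the Gaussian bound gives
\begin{equation}\label{slab}
|\cT_kf(t,x)|\le C\theta D^{-1}e^{-D^2/(16t)}\|f\|_{L^\infty((0,t)\times\R^3)} .
\end{equation}
On $[0,\lambda^3]\times\Omega$, the terms of $E_k$ with $j\ge2$ therefore add up to at most
\[
CA\lambda^6\ell_2^{Mq+1}=C\lambda^{32-2Mq}\le C\lambda^{-8}.
\]
The terms with $j\le-1$ add up to at most $CA\lambda^3\sum_{j\le-1}\ell_j^{Mq+2}e^{-\ell_j^2/(64\lambda^3)}\le C\lambda^{-8}$. Writing the term $j=1$ in the variables of the next layer, we arrive at
\begin{equation}\label{transfer}
\bigl|E_{k-1}-\Theta\,\cT_{k-1}\bigl[\lambda^2(F_k\one_\Omega)(\lambda^4t,\lambda^2x)\bigr]\bigr|\le C\lambda^{-8}\qquad\text{on }[0,\lambda^3]\times\Omega .
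\end{equation}

Let $\Gamma_1$ be the one-dimensional heat kernel, and define
\[
\Sigma(t,y,z)=\|\psi\|_{L^1}\int_0^t\partial_z\Gamma_1(\tau,z)\bigl(2e^{-4\tau}\cos2y-e^{-\tau}\sin y\bigr)\,d\tau .
\]
Thus $\Sigma(t,x_i,x_3)$ is the image under $\partial_i\partial_3\cH$ of $\|\psi\|_{L^1}\omega(x_i)\delta_0(x_3)$, where $\delta_0$ is the Dirac mass. Since $\sin y$ and $\cos2y$ have no common zero, $\Sigma(\cdot,y,z)$ does not vanish identically on $[0,1]$ for any $y\in\R$ and $z\in[1,2]$. By compactness there is $\epsilon_0>0$, independent of $\lambda$, with the following property. For each such $(y,z)$, we have $|\Sigma(\cdot,y,z)|\ge2\epsilon_0$ on a subinterval of $[0,1]$ of length $\epsilon_0$.

Let $\Omega_k=\{x\in\Omega:|(x_1,x_2)|\le(2-1/k)/\ell_k\}$. We call the $k$-th layer
\begin{itemize}
\item \emph{quiet} if $|E_k|\le\lambda^{-4}$ on $[0,\lambda^3]\times\Omega_k$;
\item \emph{stirred} if $|E_k-\Theta\Sigma(t,x_{i(k)},x_3)|\le\epsilon_0\Theta$ on $[0,1]\times\Omega_k$.
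\end{itemize}
For large $\lambda$ these conditions exclude each other.

\begin{proposition}\label{prop:chain}
If $\lambda$ is large enough, there is $k_0$ such that the following hold for all $N\ge k_0$.
\begin{enumerate}
\item[(a)] The layer $N$ is quiet.
\item[(b)] If $k_0<k\le N$ and the layer $k$ is stirred, then the layer $k-1$ is quiet.
\item[(c)] If $k_0<k\le N$ and the layer $k$ is quiet, then the layer $k-1$ is stirred.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:chain}}
Fix $\lambda$ and suppose that there is no such $k_0$. Then one of the three assertions fails along a sequence $k\to\infty$, with $N=N(k)$; in case (a) we take $k=N+1$. The conclusion about $E_{k-1}$ fails at points $(t_k,y_k)$ with $y_k\in\Omega_{k-1}$. We show that this is impossible for large $\lambda$.

We translate $(x_1,x_2)$ so that $y_k$ lies on the $x_3$-axis, and translate the variables of the layer $k$ accordingly. This only changes the phases of the periodic functions, which we suppress. After the translation, $\Omega_k$ contains all points of $\Omega$ within distance $k^{-2}\ell_k^{-1}\to\infty$ of the axis. Every bounded set eventually corresponds to a subset of $B_{5/2}$ in the original variables. By \eqref{CZloc} and the polynomial bound on $F_k$, regions that recede to infinity contribute $o(1)$ to the expressions below. Here $o(1)$ refers to $k\to\infty$ with $\lambda$ fixed. We write $u=u_k$, $i=i(k)$, $\varepsilon=\varepsilon_k$ and $\delta=\ell_k^{1/2}$. The letter $Q$ denotes a unit cube contained in $\Omega$.

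For $k\le N$ and $x\in\Omega$, let $U(t,x,\theta)$ be the $2\pi$-periodic entropy solution of
\begin{equation}\label{cell}
\partial_tU+E_k(t,x)\,\partial_\theta U^q=0,\qquad U(0,x,\theta)=x_3^M\bigl(1+a(x_{i(k-1)}/\lambda^2,x_3)\sin\theta\bigr).
\end{equation}
It takes values in $[\frac12,2^{M+1}]$, and its mean in $\theta$ is $x_3^M$.

\begin{lemma}\label{lem:avg}
If $k\le N$, then uniformly for $t\le\lambda^7$ and $x$ in bounded subsets of $\Omega$,
\begin{equation}\label{avg}
\fint_{B_\delta(x)}|u(t,\xi)-U(t,x,\xi_i/\varepsilon)|\,d\xi\le C\int_0^t\!\fint_{B_{3\delta}(x)}|b_k-E_k|+o(1).
\end{equation}
Outside the layers $\ell_j\Omega$, we have $u(t)\to x_3^M$ in $L^1_{\rm loc}$, uniformly in $t$. If $k=N+1$, this holds in $\Omega$ as well. Finally,
\begin{equation}\label{self}
b_k-E_k-A\,\cT_k(F_k\one_\Omega)\to0\qquad\text{in }L^2_{\rm loc}\bigl([0,\lambda^7]\times\{\tfrac12\le x_3\le3\}\bigr).
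\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and let $\tilde U$ solve \eqref{cell} with $\mu_k\partial_\theta^2\tilde U^m$ added to the right-hand side. Its total variation over a period is at most $C$. The coefficients $E_k(\cdot,x)$ and the data range over compact sets. So \eqref{mu} and the convergence of the vanishing viscosity method \cite[Chapter 6]{Daf} give $\|\tilde U(t)-U(t)\|_{L^1(0,2\pi)}=o(1)$, uniformly in $t$ and $x$.

Put $\tilde u(t,\xi)=\tilde U(t,\xi_i/\varepsilon)$. Both $u$ and $\tilde u$ are classical solutions near $x$, and Kato's inequality gives
\begin{multline*}
\partial_t|u-\tilde u|+\dv\bigl(|u^q-\tilde u^q|V_k\bigr)-\nu_k\Delta|u^m-\tilde u^m|\\
\le C|\dv V_k|+|b_k(t,\xi)-E_k(t,x)|\,|\partial_\theta\tilde U^q|(t,\xi_i/\varepsilon).
\end{multline*}
We integrate against $\delta^{-3}\varphi((\xi-x)/\delta)$, where $\varphi$ is a cutoff equal to $1$ on $B_1$ and supported in $B_2$. The initial term is $O(\delta)$. By \eqref{resc}, the flux terms and the term with $\dv V_k$ are $o(1)$. On a segment of length $2\pi\varepsilon$, the function $b_k$ oscillates by at most $2\pi\|\nabla V_k\|_\infty=o(1)$. Also $E_k(t,\cdot)$ oscillates by $o(1)$ on $B_{3\delta}(x)$. Integrating the last term period by period, we obtain \eqref{avg}.

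At a point with $x_3\ne0$ that has a neighborhood without stripes, the same argument applies with the constant $\tilde u=x_3^M$, and the last term is absent. Since $u$ is locally bounded, the stated convergence follows. Hence $F_k\to0$ in $L^2_{\rm loc}$ outside the layers. Lemma \ref{lem:signal}, after rescaling, says that $b_k-A\cT_kF_k\to0$ in $L^2_{\rm loc}$. Together with \eqref{CZloc}, this gives \eqref{self}.
\end{proof}

In particular $b_k-E_k$ is bounded in $L^2_{\rm loc}$. So strips of width $O(\delta)$ contribute $o(1)$ when we integrate \eqref{avg} over $x\in Q$. We also note that the kernel in \eqref{transfer}, centered at $(t_k,y_k)$, ranges over a relatively compact subset of $L^1((0,\lambda^3)\times\ell_1\Omega)$. Therefore any bounded part of $F_k\one_\Omega$ that tends weakly to zero contributes $o(1)$ to $E_{k-1}(t_k,y_k)$.

\medskip\noindent\emph{Case (a).} By Lemma \ref{lem:avg}, $F_k\one_\Omega\to0$ in $L^1_{\rm loc}$. Then \eqref{transfer} gives $|E_{k-1}(t_k,y_k)|\le C\lambda^{-8}+o(1)$. This is a contradiction for large $\lambda$.

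\medskip\noindent\emph{Case (b).} For each $x\in\Omega_k$ we have $|E_k(\cdot,x)|\ge\epsilon_0\Theta$ on a subinterval of $[0,1]$ of length $\epsilon_0$. After a change of the time variable, \eqref{cell} becomes there $\partial_\tau U\pm\partial_\theta U^q=0$, on an interval of length at least $\epsilon_0^2\Theta$. The flux $U^q$ is uniformly convex on the range of $U$. Oleinik's one-sided estimate $\pm\partial_\theta U\le C/\tau$ \cite[Chapter 11]{Daf}, periodicity and the maximum principle give
\[
|U(1,x,\theta)-x_3^M|\le C/\Theta .
\]
By \eqref{gam1}, $|F_k|\le C\lambda^{-n}$ on $[0,1]\times\Omega$. Hence \eqref{self}, \eqref{CZloc} and \eqref{Mn} yield
\[
\int_0^1\!\int_Q|b_k-E_k|\le CA\lambda^{-n}+o(1)\le C\Theta^{-2}+o(1).
\]
We use $|u-x_3^M|^2\le C|u-U|+2|U-x_3^M|^2$ and integrate \eqref{avg} over $Q$. This gives, for $t=1$,
\begin{equation}\label{flat}
\int_Q|u(t)-x_3^M|^2\le C\Theta^{-2}+o(1).
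\end{equation}
Let $0\le\varphi\in C_c^\infty(\{\frac12<x_3<3\})$. Testing \eqref{resc} with $\varphi$ and with $u\varphi$, we get for $1\le t\le\lambda^7$
\[
\int\varphi u(t)=\int\varphi x_3^M+o(1),\qquad \int\varphi u(t)^2\le\int\varphi u(1)^2+o(1).
\]
Thus $u(t)\rightharpoonup x_3^M$, and \eqref{flat} holds for all $t\in[1,\lambda^7]$.

On $\Omega$ we have $u^q-x_3^{Mq}=qx_3^{M(q-1)}(u-x_3^M)+O(|u-x_3^M|^2)$. Also $\int_0^{\lambda^7}|\gamma|\,dt\le C\lambda^{14}$ there. So $F_k\one_\Omega$ is the sum of a bounded term that tends weakly to zero and a bounded term $f$ with
\[
\int_Q|f(t)|\le C\lambda^{14}\Theta^{-2}+o(1),\qquad t\le\lambda^7 .
\]
The kernel in \eqref{transfer} is bounded by $Cd^{-5}$. This majorant is essentially constant on each cube $\ell_1Q$, and its integral over time and over a horizontal plane at distance at least $\frac12$ is finite. Consequently
\[
|E_{k-1}(t_k,y_k)|\le C\lambda^{14}\Theta^{-1}+C\lambda^{-8}+o(1)\le C\lambda^{-6}+o(1).
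\]
This is again a contradiction for large $\lambda$.

\medskip\noindent\emph{Case (c).} Now $|\int_0^tE_k\,d\tau|\le1/\lambda$ for $t\le\lambda^3$ and $x\in\Omega_k$. For large $\lambda$ the characteristics of \eqref{cell} do not cross. So $U$ is a classical solution, its first derivatives in $(x,\theta)$ are bounded by $C_\lambda$, and the mean of $U^q$ in $\theta$ is conserved. Let $\hat u(t,x)=U(t,x,x_i/\varepsilon)$. By \eqref{amp}, on $\Omega_k$ we have $F_k=F^{(1)}+F^{(2)}+F^{(3)}$, where
\begin{gather*}
F^{(1)}=\psi(x_3)\,\omega(x_{i(k-1)}/\lambda^2)\int_0^t\gamma\,d\tau,\qquad
F^{(2)}=\int_0^t\gamma\Bigl(\hat u^q-\fint U^q\,d\theta\Bigr)d\tau,\\
F^{(3)}=\int_0^t\gamma\,(u^q-\hat u^q)\,d\tau .
\end{gather*}
We extend these functions by zero outside $\Omega$. Since $F^{(1)}$ does not depend on $x_i$, we have $\cT_kF^{(1)}=0$. The function $F^{(2)}$ tends weakly to zero, and $\partial_3F^{(2)}$ is bounded because $F^{(2)}$ vanishes on $\partial\Omega$. Hence $\cT_kF^{(2)}=\partial_i\cH\,\partial_3F^{(2)}\to0$ locally uniformly.

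It remains to control $F^{(3)}$, which describes the effect of the layer on itself. For $t\le\lambda^3$ put
\[
e(t)=\sup_Q\,\limsup_{k\to\infty}\,\sup_{\tau\le t}\int_Q|u-\hat u|(\tau),\qquad Y(t)=\int_0^te(\tau)\,d\tau .
\]
The functions $u$ and $\hat u$ are bounded on $\Omega$. So for $1<s\le2$,
\[
\limsup_{k\to\infty}\|F^{(3)}\|_{L^s((0,t)\times Q)}\le C_\lambda Y(t)^{1/s}.
\]
We integrate \eqref{avg} over $Q$, and then use \eqref{self} and \eqref{CZloc}. The result is
\[
Y'(t)=e(t)\le\frac{C_\lambda}{s-1}\,Y(t)^{1/s}\qquad\text{for a.e.\ }t .
\]
If $Y(t_0)=0$, then $Y(t)^{1-1/s}\le C_\lambda(t-t_0)$ for $t\ge t_0$. Letting $s\to1$ shows that $Y$ vanishes on a further interval of fixed length. Hence $Y=0$ on $[0,\lambda^3]$, and $F^{(3)}\to0$ in $L^1_{\rm loc}$.

For $t\le\lambda^4$ it follows that $F_k\one_\Omega$ differs from $F^{(1)}(\min(t,\lambda^3),x)$ by two terms. The first is bounded and tends weakly to zero. The second is at most $C\int_{\lambda^3}^{\lambda^4}|\gamma|\,dt$, which is small for large $\lambda$ by \eqref{gam2}; its effect is controlled by \eqref{slab}. For $t\le1$, the main part of the source in \eqref{transfer} is therefore
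\[
\lambda^2\psi(\lambda^2x_3)\,\omega(x_{i(k-1)})\int_0^{\min(\lambda^4t,\lambda^3)}\gamma(\tau,\lambda^2x_3)\,d\tau .
\]
By \eqref{gam2}, the last factor is bounded and tends to $1$ as $\lambda\to\infty$, uniformly for $t\ge1/\lambda$. The first factor concentrates to $\|\psi\|_{L^1}\delta_0(x_3)$. So the image of this source under $\cT_{k-1}$ tends to $\Sigma(t,x_{i(k-1)},x_3)$ as $\lambda\to\infty$, uniformly on $[0,1]\times\Omega$ and in the phase. For large $\lambda$ we conclude that
\[
|E_{k-1}-\Theta\Sigma|(t_k,y_k)\le\tfrac12\epsilon_0\Theta+o(1).
\]
This contradiction completes the proof of Proposition \ref{prop:chain}. \qed

\subsection{Conclusion}
Fix $\lambda$ and $k_0$ as in Proposition \ref{prop:chain}. By downward induction, for $k_0\le k\le N$ the layer $k$ is quiet if $N-k$ is even, and stirred if $N-k$ is odd.

We now let $N\to\infty$, first along even integers and then along odd integers. By \eqref{exist}, along subsequences $\eta$ converges uniformly, $c$ and $\nabla c$ converge locally uniformly, and $\nabla\eta^m$ converges weakly in $L^2$. Both limits are bounded weak solutions of \eqref{KS0} with data $(\eta_0,c_0)$, and both satisfy \eqref{exist}.

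For fixed $k$, the function $E_k$ depends continuously on $\eta$ under this convergence, and the conditions of being quiet or stirred are closed. Hence every layer $k\ge k_0$ is quiet for one limit and stirred for the other. So the two functions $E_k$ differ on $[0,1]\times\Omega_k$, where they depend only on the values of $\eta$ for $t\le\ell_k^2$. Since $k$ is arbitrarily large, the two solutions differ on every interval $(0,t)$. This proves Theorem \ref{thm:non}. \qed

\end{document}
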